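\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[The range of It\^o's formula]{The exact range of It\^o's formula in UMD Banach spaces and strong solutions of Zakai type equations}
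\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{It\^o formula, UMD spaces, type and cotype, stochastic sewing, stochastic evolution equations, Zakai equation}

\begin{abstract}
Let $E$ and $F$ be UMD spaces and let $r\ge2$. It\^o's formula is shown to hold for all $f:[0,T]\times E\to F$ of class $C^{1,r}$ and all stochastically integrable integrands if and only if $E$ has cotype $2$ or $q_E<\min\{r,4,3p_F\}$, where $q_E$ and $p_F$ are the cotype and type indices. The case $r=2$ answers a question of Brze\'zniak, van Neerven, Veraar and Weis. Their theorem on strong solutions of Zakai type equations is extended to arbitrary Banach spaces, under a weaker commutator condition whose exponent is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with It\^o's formula
\begin{equation}\label{eq:ito}
\begin{aligned}
f(t,\zeta(t))-f(0,\xi)={}&\int_0^t \big(D_1f(s,\zeta(s))+D_2f(s,\zeta(s))\psi(s)\big)\,ds\\
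&+\int_0^t D_2f(s,\zeta(s))\Phi(s)\,dW_H(s)\\
&+\frac12\int_0^t\sum_{j\ge1}D_2^2f(s,\zeta(s))(\Phi(s)h_j,\Phi(s)h_j)\,ds
\end{aligned}
\end{equation}
for functions $f:[0,T]\times E\to F$ and processes
\begin{equation}\label{eq:zeta}
\zeta=\xi+\int_0^\cdot\psi(s)\,ds+\int_0^\cdot\Phi(s)\,dW_H(s).
\end{equation}
Here $E$ and $F$ are UMD spaces, $(h_j)$ is an orthonormal basis of a Hilbert space $H$, and $W_H$ is a cylindrical Brownian motion. We also study the abstract Zakai equation
\begin{equation}\label{eq:see}
dU(t)=A(t)U(t)\,dt+\sum_{n=1}^N B_nU(t)\,dW_n(t),\qquad U(0)=u_0,
\end{equation}
in which the $B_n$ generate commuting groups.

By van Neerven, Veraar and Weis \cite{NVW}, the stochastic integral in \eqref{eq:zeta} exists exactly when $\Phi\in\g(L^2(0,T;H),E)$ almost surely. Brze\'zniak, van Neerven, Veraar and Weis \cite[Theorem 2.4]{BNVW} proved \eqref{eq:ito} for $f$ of class $C^{1,2}$ under the additional hypothesis
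\begin{equation}\label{eq:extra}
\Phi\in L^2(0,T;\g(H,E))\quad\text{almost surely},
\end{equation}
which is automatic if $E$ has cotype $2$. In \cite[Remark 2.9]{BNVW} they state that \eqref{eq:extra} can be dropped for bilinear maps, and leave the general case open.

The later versions known to us do not settle this question. Hypothesis \eqref{eq:extra}, or its analogue, is retained in the survey \cite[Proposition 5.11]{NVWs} and in the formula of Veraar and Yaroslavtsev \cite[Theorem 4.16]{VY} for cylindrical martingales. Pronk and Veraar \cite{PV} treat anticipating integrands in spaces of type $2$. Hirai \cite{Hir} assumes finite $2$-variation, and Di Girolami, Fabbri and Russo \cite{DFR} confine $D_2^2f$ to a suitable subspace of the bilinear forms.

We determine exactly when \eqref{eq:extra} can be dropped, for every degree of smoothness $r\ge2$ of $f$ in the space variable. Let $q_E$ be the infimum of the cotypes of $E$ and $p_F$ the supremum of the types of $F$. By Theorem \ref{thm:ito}, this is possible if and only if
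\[
E\text{ has cotype }2\qquad\text{or}\qquad q_E<\min\{r,\,4,\,3p_F\}.
\]
For $r=2$ the answer to the question is therefore negative in every UMD space without cotype $2$. For real-valued functions on $L^p(0,1)$ with $2<p<4$, the formula holds without \eqref{eq:extra} precisely when $r>p$. If $p\ge4$, there is a polynomial of degree four which maps a continuous Gaussian martingale in $L^p(0,1)$ to a process that is not a semimartingale.

The positive part adapts the dyadic argument behind L\^e's stochastic sewing lemma \cite{Le} to a random time scale given by the $q$-variation of the integrand. The counterexamples imitate the Takagi function. The polynomial ones were suggested by the unboundedness of the triangular projection \cite{KP}. They are carried over to general spaces by theorems of Maurey and Pisier \cite{MP} and Pisier \cite{Pi}.

Problem \eqref{eq:see} was reduced to a pathwise parabolic problem by Da Prato, Iannelli and Tubaro \cite{DPIT} in Hilbert spaces, and by Acquistapace and Terreni \cite{AT84} in the non-autonomous case. The main abstract result of \cite{BNVW}, Theorem 4.4 there, gives strong solutions in UMD spaces under a commutator condition (K); for a possible relaxation of (K) its authors refer to \cite[Remark 1.2]{AT84}. Theorem \ref{thm:see} below gives the same conclusions in every Banach space, with (K) replaced by a weaker condition (K$_\delta$), $\delta>0$. For $\delta=0$ the result is false even in Hilbert space. The remaining hypotheses of \cite{BNVW}, including commutativity, are kept.

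A different approach is through maximal regularity \cite{Kry,NVW12}. It allows much more general noise, but requires type $2$ and controls $AU$ in $L^p$ rather than continuously in time.

\section{It\^o's formula in UMD Banach spaces}

We use the terminology of \cite[Section 2]{BNVW}, and refer to \cite{HNVW} for standard facts on Banach spaces. All spaces are real and nonzero, $H$ is separable, and the filtration $(\F_t)$ satisfies the usual conditions. Adapted measurable processes are replaced by progressively measurable versions. We put $\HH=L^2(0,T;H)$ and, for intervals $I$,
\[
\|\Phi\|_I:=\|\one_I\Phi\|_{\g(\HH,E)}.
\]
The following result is from \cite{NVW}; see also \cite[Proposition 2.1]{BNVW}.

\begin{proposition}\label{prop:int}
Let $E$ be a UMD space and let $\Phi:[0,T]\times\Omega\to\mathcal L(H,E)$ be $H$-strongly measurable and adapted, with $\Phi^*x^*\in\HH$ almost surely for each $x^*\in E^*$. Then $\Phi\in L^0(\Omega;\g(\HH,E))$ if and only if there is a continuous $E$-valued process $M$ with $\lb M,x^*\rb=\int_0^\cdot\Phi^*x^*\,dW_H$ for all $x^*\in E^*$. The map $\Phi\mapsto M$ is continuous into $L^0(\Omega;C([0,T];E))$, and
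\[
\E\sup_t\|M(t)\|^2\le C\,\E\|\Phi\|_{[0,T]}^2 .
\]
\end{proposition}

Such $\Phi$ are called \emph{stochastically integrable}, and $M=\int_0^\cdot\Phi\,dW_H$. An \emph{It\^o process} is a process \eqref{eq:zeta} in which $\Phi$ is stochastically integrable, $\xi$ is strongly $\F_0$-measurable, and $\psi$ is strongly measurable and adapted with paths in $L^1(0,T;E)$.

Write $r=m+\alpha$ with an integer $m\ge2$ and $0\le\alpha<1$. A function $f:[0,T]\times E\to F$ is of \emph{class $C^{1,r}$} if $f$, $D_1f$ and $D_2f,\dots,D_2^mf$ exist and are continuous and, in case $\alpha>0$, every point has a neighbourhood on which $D_2^mf$ is $\alpha$-H\"older in the second variable, uniformly in the first. These classes decrease with $r$, and $C^{1,2}$ is the class used in \cite{BNVW}.

We say that \emph{It\^o's formula holds} for $f$ and $\zeta$ if:
\begin{enumerate}
\item[(I1)] $D_2f(\cdot,\zeta)\Phi$ is stochastically integrable;
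\item[(I2)] for each $y^*\in F^*$, almost surely,
\[
\int_0^T\sum_{j\ge1}\big|\lb D_2^2f(s,\zeta(s))(\Phi(s)h_j,\Phi(s)h_j),y^*\rb\big|\,ds<\infty;
\]
\item[(I3)] for each $y^*\in F^*$, almost surely, \eqref{eq:ito} paired with $y^*$ holds for all $t$.
\end{enumerate}

\begin{theorem}\label{thm:ito}
Let $E$ and $F$ be UMD spaces and let $2\le r<\infty$. The following assertions are equivalent:
\begin{enumerate}
\item It\^o's formula holds for all $f:[0,T]\times E\to F$ of class $C^{1,r}$ and all $E$-valued It\^o processes;
\item $E$ has cotype $2$, or $q_E<\min\{r,4,3p_F\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $E=L^p(0,1)$ and $F=L^s(0,1)$ with $1<p,s<\infty$. Then assertion {\rm(1)} holds if and only if $p\le2$ or $p<\min\{r,4,3s\}$. For $F=\R$ the condition reads $p\le 2$ or $p<\min\{r,4\}$.
\end{corollary}

\begin{remark}
The trace term has to be read weakly, even for quadratic maps. Let $p>2$, let $f:\ell^p\to\ell^{p/2}$ be the coordinatewise square, and let $\Phi$ equal $a_j|I_j|^{-1/2}$ times the $j$-th unit vector on disjoint intervals $I_j$, where $a\in\ell^p\setminus\ell^2$. Then $\Phi$ is stochastically integrable, but $\int_0^T\|D^2f(\Phi,\Phi)\|\,ds=2\sum a_j^2=\infty$.
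\end{remark}

In this section we prove (2)$\Rightarrow$(1). If $E$ has cotype $2$, then \eqref{eq:extra} holds and \cite[Theorem 2.4]{BNVW} applies. Condition (I2) then follows by inserting signs in the estimate
\begin{equation}\label{eq:trace}
\Big\|\sum_j B(Rh_j,Sh_j)\Big\|\le\|B\|\,\|R\|_{\g(H,E)}\|S\|_{\g(H,E)}
\end{equation}
for bilinear $B:E\times E\to F$, which is \cite[Lemma 2.3]{BNVW}.

In the remaining case we may decrease $r$ and assume that $E$ has cotype $q$ and $F$ has type $p$, where
\[
1<p\le2\le q<r<4,\qquad q<3p,\qquad r\ne3 .
\]
Put $\theta=r-2$ and $g=D_2^2f$. Let $g'=D_2^3f$ if $r>3$ and $g'=0$ if $r<3$. Two lemmas are needed.

\begin{lemma}\label{lem:taylor}
For every compact $K\subseteq E$ there is a constant $C$ such that, for $s,t\in[0,T]$ and $x,y\in K$,
\[
\|g(t,y)-g(s,x)-g'(s,x)(y-x)\|\le C\big(|t-s|^{\theta/r}+\|y-x\|^\theta\big).
\]
\end{lemma}

\begin{proof}
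By compactness there is $\delta_0>0$ such that $D_1f$ and the H\"older constants of $D_2^mf(t,\cdot)$ are uniformly bounded for $t\in[0,T]$ on the balls of radius $\delta_0$ centred in $K$. For $s=t$ the estimate follows from Taylor's formula if $\|y-x\|<\delta_0$. Otherwise it is trivial, the left-hand side being bounded.

Next let $u=f(t,\cdot)-f(s,\cdot)$, $\|v\|=1$ and $0<\delta<\delta_0$. Terms of odd order cancel in a second difference, so
\[
\delta^2\|D^2u(y)(v,v)\|\le\|u(y+\delta v)+u(y-\delta v)-2u(y)\|+C\delta^r\le C(|t-s|+\delta^r).
\]
Take $\delta=\frac12\delta_0(|t-s|/T)^{1/r}$ and polarize. This gives $\|g(t,y)-g(s,y)\|\le C|t-s|^{\theta/r}$.
\end{proof}

Let $e^n_j(s)$ be the indicator of the set $\{j\le n,\ \|\Phi(s)h_j\|\le n\}$. A \emph{weight} is a sequence $e=(e_j)$ of real progressively measurable processes such that, for some $n$, $|e_j|\le e_j^n$ for all $j$. It acts on $\HH$ as a self-adjoint contraction through $e(s)h_j=e_j(s)h_j$.

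By the ideal property $\|\Phi e\|_I\le\|\Phi\|_I$. Since $e^n\to\Id$ strongly, $\Phi e^n\to\Phi$ in $\g(\HH,E)$ almost surely. With the convention $e^\infty=\Id$, put
\[
M_n=\int_0^\cdot\Phi e^n\,dW_H,\qquad \zeta_n=\xi+\int_0^\cdot\psi\,ds+M_n,\qquad 1\le n\le\infty .
\]
Then $\zeta_n\to\zeta_\infty=\zeta$ in $L^0(\Omega;C([0,T];E))$, and $\Phi e^n$ satisfies \eqref{eq:extra} for $n<\infty$.

For a weight $e$, an interval $I$ and a bounded bilinear map $B$ we define
\[
\Lambda_e(I,B)=\int_I\sum_je_j(s)B(\Phi(s)h_j,\Phi(s)h_j)\,ds .
\]
The functions $e_j\Phi h_j$ and $e^n_j\Phi h_j$ are bounded, so their Haar expansions converge in $L^2(0,T;E)$. Applying \eqref{eq:trace} on $\HH$ to $\one_I\Phi e$ and $\one_I\Phi e^n$, with the basis formed from the Haar functions and the $h_j$, we obtain
\begin{equation}\label{eq:Lambda}
\|\Lambda_e(I,B)\|\le\|B\|\,\|\Phi e\|_I\|\Phi\|_I .
\end{equation}

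We now choose the time scale. The space $\g(\HH,E)$ has cotype $q$, and multiplication by signs is contractive on $\HH$. Hence $\sum_i\|\Phi\|_{I_i}^q\le C\|\Phi\|_{[0,T]}^q$ for disjoint intervals $I_i$. The continuous adapted path $t\mapsto\one_{[0,t]}\Phi$ in $\g(\HH,E)$ therefore has finite $q$-variation. Let $v(t)$ be the $q$-th power of its $q$-variation on $[0,t]$. Then $v$ is adapted and continuous \cite[Proposition 5.8]{FV}, and $\|\Phi\|^q_{(s,t]}\le v(t)-v(s)$. Define
\[
\rho(t)=t+\int_0^t\|\psi\|\,ds+v(t),\qquad \tau^k_i=\inf\{t:\rho(t)\ge i2^{-k}\}\wedge T .
\]
These stopping times form nested partitions, with at most $\lceil2^k\rho(T)\rceil$ nonempty intervals at level $k$. Each $I=(\tau_{i-1}^k,\tau_i^k]$ satisfies
\begin{equation}\label{eq:scale}
|I|\le2^{-k},\qquad\int_I\|\psi\|\,ds\le2^{-k},\qquad\|\Phi\|_I\le2^{-k/q}.
\end{equation}
We compare the trace integrals with Riemann sums taken at the \emph{right} endpoints:
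\begin{align*}
Q^{n,e}(t)&=\int_0^t\sum_je_j(s)\,g(s,\zeta_n(s))(\Phi(s)h_j,\Phi(s)h_j)\,ds,\\
Q^{n,e}_k(t)&=\sum_{i\ge1}\Lambda_e\big((\tau^k_{i-1}\wedge t,\tau^k_i\wedge t],\ g(\tau^k_i\wedge t,\zeta_n(\tau^k_i\wedge t))\big).
\end{align*}

\begin{lemma}\label{lem:sew}
Let $\kappa=\min\{\frac2q-\frac2r,\frac3q-\frac1p\}>0$. For every $\eta>0$ there are a constant $C$ and events $\Omega_n$ with $\P(\Omega_n)\ge1-\eta$ such that, for all $1\le n\le\infty$, all weights $e$ and all $k\ge0$,
\[
\E\,\one_{\Omega_n}\sup_t\|Q^{n,e}(t)-Q_k^{n,e}(t)\|\le C2^{-\kappa k},\qquad \E\,\one_{\Omega_n}\sup_t\|Q^{n,e}(t)\|\le C .
\]
\end{lemma}

\begin{proof}
The laws of the $\zeta_n$ on $C([0,T];E)$ are uniformly tight. So there are an integer $R$ and a compact set $K$ such that each event
\[
\Omega_n=\{\rho(T)\le R,\ \zeta_n([0,T])\subseteq K\}
\]
has probability at least $1-\eta$. The constants below do not depend on $n$, $e$ or $k$.

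Let $(a,c]$ be the $i$-th interval of level $k$, and let $b=\tau^{k+1}_{2i-1}$ be its point of subdivision. Its contribution to $Q^{n,e}_k(t)-Q^{n,e}_{k+1}(t)$ is zero for $t\le b$. For $t>b$ it equals
\begin{equation}\label{eq:contr}
\Lambda_e\big((a,b],\ g(c\wedge t,\zeta_n(c\wedge t))-g(b,\zeta_n(b))\big).
\end{equation}
Put $m_i(t)=M_n(c\wedge t)-M_n(b\wedge t)$ and $\mu_i=\sup_t\|m_i(t)\|$. By Proposition \ref{prop:int} and \eqref{eq:scale}, $m_i$ is a martingale and $\E\mu_i^2\le C2^{-2k/q}$. The random operator
\[
S_ix=\one_{\{\zeta_n(b)\in K\}}\Lambda_e\big((a,b],g'(b,\zeta_n(b))x\big),\qquad x\in E,
\]
is $\F_b$-measurable, and $\|S_i\|\le C2^{-2k/q}$ by \eqref{eq:Lambda}.

By Lemma \ref{lem:taylor}, \eqref{eq:Lambda} and \eqref{eq:scale}, on $\Omega_n$ the expression \eqref{eq:contr} differs from $S_im_i(t)$ by at most
\[
C2^{-2k/q}\big(2^{-k\theta/r}+(2^{-k}+\mu_i)^\theta+2^{-k}\big).
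\]
Since $\theta<2$ and $q<r$, this has expectation at most $C2^{-k(2/q+\theta/r)}$. On $\Omega_n$ only the indices $i\le R2^k$ contribute. The total error is thus at most $C2^{-k(2/q-2/r)}$ in expectation.

The process $\sum_{i\le R2^k}S_im_i$ is a continuous martingale, and the variables $S_im_i(T)$ are martingale differences for $(\F_{\tau_i^k})_i$. A UMD space of type $p$ has martingale type $p$. With Doob's inequality this gives
\[
\E\sup_t\Big\|\sum_{i\le R2^k}S_im_i(t)\Big\|^p\le C\sum_{i\le R2^k}\E\|S_im_i(T)\|^p\le C2^k2^{-3kp/q}.
\]
We conclude that $\E\,\one_{\Omega_n}\sup_t\|Q_k^{n,e}-Q_{k+1}^{n,e}\|\le C2^{-\kappa k}$.

Pathwise, $Q^{n,e}_k\to Q^{n,e}$ uniformly, because $g(\cdot,\zeta_n)$ is uniformly continuous and $\sum_j|e_j|\|\Phi h_j\|^2$ is bounded. Summation over the levels proves the first estimate. The second follows, since $\|Q_0^{n,e}(t)\|\le R\sup_{[0,T]\times K}\|g\|$ on $\Omega_n$.
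\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ito}, {\rm(2)$\Rightarrow$(1)}]
{\em Step 1} -- Absolute convergence. Fix $y^*\in F^*$. Apply the second estimate of Lemma \ref{lem:sew} with $n=\infty$ and
\[
e_j=e_j^l\,{\rm sgn}\,\lb g(\cdot,\zeta)(\Phi h_j,\Phi h_j),y^*\rb .
\]
Letting $l\to\infty$, monotone convergence shows that the integral in (I2) is finite almost surely on $\Omega_\infty$. As $\eta$ is arbitrary, (I2) holds.

{\em Step 2} -- Convergence of the trace terms. For fixed $k$, \eqref{eq:Lambda} gives
\begin{align*}
\sup_t\|Q_k^{n,e^n}-Q_k^{\infty,e^n}\|&\le\lceil2^k\rho(T)\rceil\sup_s\|g(s,\zeta_n(s))-g(s,\zeta(s))\|,\\
\sup_t\|Q_k^{\infty,e^n}-Q_k^{\infty,e^l}\|&\le\lceil2^k\rho(T)\rceil\sup_s\|g(s,\zeta(s))\|\,\|\Phi(e^n-e^l)\|_{[0,T]}.
\end{align*}
Both bounds tend to $0$ in probability as $n,l\to\infty$. The approximation in Lemma \ref{lem:sew} is uniform in $n$ and $e$. Hence $Q^{n,e^n}$ and $Q^{\infty,e^n}$ converge in $L^0(\Omega;C([0,T];F))$ to a common limit $Q$. By Step 1 and dominated convergence,
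\[
\lb Q(t),y^*\rb=\int_0^t\sum_j\lb g(s,\zeta(s))(\Phi(s)h_j,\Phi(s)h_j),y^*\rb\,ds .
\]

{\em Step 3} -- The stochastic integral. By \cite[Theorem 2.4]{BNVW}, formula \eqref{eq:ito} holds for $\zeta_n$, with last term $\frac12Q^{n,e^n}$. All terms other than the stochastic integral converge in $L^0(\Omega;C([0,T];F))$ to the corresponding terms for $\zeta$. Therefore $\int_0^\cdot D_2f(\cdot,\zeta_n)\Phi e^n\,dW_H$ converges to a continuous $F$-valued process $Y$.

By \cite[Proposition 17.6]{Kal}, the integrands $(D_2f(\cdot,\zeta_n)\Phi e^n)^*y^*$ form a Cauchy sequence in $L^0(\Omega;\HH)$. Their coordinates converge in measure to those of $(D_2f(\cdot,\zeta)\Phi)^*y^*$. This process thus lies in $\HH$ almost surely, and its stochastic integral is $\lb Y,y^*\rb$. Proposition \ref{prop:int} now gives (I1), and (I3) follows.
\end{proof}

\section{Counterexamples}

Let $W$ be a real Brownian motion; for general $H$ one takes $W=W_Hh_1$. For $r=m+\alpha$, let $C_b^r(E)$ be the Banach space of real $C^m$ functions which are bounded together with their derivatives up to order $m$, and whose $m$-th derivative is globally $\alpha$-H\"older if $\alpha>0$. Spaces of homogeneous polynomials carry the supremum norm over the unit ball.

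\begin{theorem}\label{thm:neg}
Let $E$ and $F$ be UMD spaces, and consider the following cases:
\begin{enumerate}
\item[(a)] $E$ does not have cotype $2$, and $\X(E)=C_b^2(E)$;
\item[(b)] $2<q_E<4$, and $\X(E)=C_b^{q_E}(E)$;
\item[(c)] $q_E\ge4$, and $\X(E)$ consists of the continuous real $4$-homogeneous polynomials;
\item[(d)] $3p_F\le q_E<4$, and $\X(E)$ consists of the continuous $F$-valued $3$-homogeneous polynomials.
\end{enumerate}
In each case there are $f\in\X(E)$ and a deterministic stochastically integrable $\Phi:[0,T]\to E$ such that $\zeta=\int_0^\cdot\Phi\,dW$ has the following property. In cases {\rm(a)--(c)}, $f(\zeta)$ is not a semimartingale. In case {\rm(d)}, $Df(\zeta)\Phi$ is not stochastically integrable.
\end{theorem}

This implies (1)$\Rightarrow$(2) in Theorem \ref{thm:ito}. Indeed, suppose that (2) fails. If $q_E\ge\min\{4,3p_F\}$, use (c) or (d). Otherwise $r\le q_E<4$, and we use (a) if $r=2$ and (b) if $r>2$. Real-valued examples are multiplied by a nonzero vector of $F$.

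For $n\ge1$ let $J_1,\dots,J_n$ be the consecutive subintervals of $[0,1)$ of length $1/n$, and let $L^q_n$ be the span of their indicators in $L^q(0,1)$. Put $\beta_j(t)=\sqrt n\int_0^t\one_{J_j}\,dW$, and let $(\g_j)$ be independent standard Gaussian variables.

We use the Maurey--Pisier theorem \cite{MP}: an infinite-dimensional Banach space $X$ contains $2$-isomorphic copies of $\ell_n^{p_X}$ for all $n$. We also use that UMD spaces are reflexive and $K$-convex \cite{Pi}. In particular $p_{E^*}$ is the conjugate exponent of $q_E$, and the Gaussian projections $Y\mapsto\sum_{j\le n}\g_j\E(\g_jY)$ are uniformly bounded on $L^2(\Omega;E)$.

\begin{lemma}\label{lem:lift}
Let $E$ be a UMD space with $q=q_E>2$. There is a constant $C$ such that for each $n$ there are a contraction $\Pi:E\to L_n^q$ and vectors $x_j\in E$ with $\Pi x_j=\one_{J_j}$ and $\E\|\sum_{j\le n}\g_jx_j\|^2\le C$.
\end{lemma}

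\begin{proof}
Choose $\iota:L_n^{q'}\to E^*$ with $\frac12\|y\|\le\|\iota y\|\le\|y\|$, and put $\Pi=\iota^*$. Every $z\in L^q_n$ has a preimage of norm at most $2\|z\|$. By the Bartle--Graves theorem, $\Pi$ has a continuous right inverse $\sigma$ with $\|\sigma(z)\|\le3\|z\|$. Let $Y=\sigma(\sum_j\g_j\one_{J_j})$ and $x_j=\E(\g_jY)$. Then $\Pi x_j=\one_{J_j}$, and
\[
\Big\|\sum_j\g_jx_j\Big\|_{L^2(\Omega;E)}\le C\|Y\|_{L^2(\Omega;E)}\le3C(\E|\g_1|^q)^{1/q}.\qedhere
\]
\end{proof}

A \emph{block} in $E$ is a pair $(f,\phi)$, where $f\in\X(E)$ is a $C^\infty$ function of finitely many continuous linear functionals and $\phi:[0,1)\to E$ is a step function. Write $\|\phi\|_\g$ for its norm in $\g(L^2(0,1),E)$ and put $M=\int_0^\cdot\phi\,dW$. Define
\[
V=\int_0^1|D^2f(M)(\phi,\phi)|\,dt\ \text{ in (a)--(c)},\qquad V=\|Df(M)\phi\|_{\g(L^2(0,1),F)}\ \text{ in (d)}.
\]

\begin{lemma}\label{lem:block}
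In each of the four cases there is a constant $C$ such that for every $\lambda>0$ there is a block with $\|f\|_{\X(E)}\le C$, $\|\phi\|_\g\le C$ and $\P(V\ge\lambda)\ge\frac18$.
\end{lemma}

\begin{proof}
{\em Step 1} -- Case (a). Cotype $2$ is equivalent to Gaussian cotype $2$. Hence there are $x_1,\dots,x_n$ with $\E\|\sum\g_jx_j\|^2\le1$ and $\sigma:=\sum\|x_j\|^2\ge8\lambda$. As $\dim E=\infty$, we may take them linearly independent. Let $x_j^*$ be norming functionals of norm one, let $y_j^*$ be biorthogonal functionals, and put $\phi=\sqrt n\,x_j$ on $J_j$. Then $M=\sum\beta_jx_j$ and $\|\phi\|_\g\le1$.

Choose $\eta>0$ with $\int_0^1\P(|W(s)|\le\eta)\,ds\le\frac14$. Let $\chi:\R\to[0,1]$ be smooth, supported in $[-\eta,\eta]$ and equal to $1$ near $0$. Put
\[
\omega_j(x)=(1-\chi(y_j^*x))\prod_{i>j}\chi(y_i^*x),\qquad f(x)=\delta^2\sum_j\omega_j(x)\cos(x_j^*x/\delta).
\]
The $\omega_j$ are nonnegative, have bounded derivatives, and satisfy $\sum\omega_j\le1$ by telescoping. Thus $\|f\|_{C_b^2}\le2$ for small $\delta$.

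If $t\in J_j$ and $|\beta_j(t)|>\eta$, then $f=\delta^2\cos(x_j^*/\delta)$ near $M(t)$. Therefore
\[
V\ge V':=\sum_jn\|x_j\|^2\int_{J_j}\one_{\{|\beta_j(t)|>\eta\}}\cos^2(x_j^*M(t)/\delta)\,dt .
\]
Every centred Gaussian variable $Y$ satisfies $\E\cos^2Y\ge\frac12$, so $\E V'\ge\sigma/4$. Since $V'\le\sigma$, it follows that $\P(V'\ge\sigma/8)\ge\frac18$.

{\em Step 2} -- A model for cases (b)--(d). Let $q=q_E$. By Lemma \ref{lem:lift} it suffices to construct $f$ on $L^q_n$, with constants independent of $n$, for the data
\[
\phi_n(t)=\sqrt n\,\one_{J_j}\quad(t\in J_j),\qquad Z_n(t)=\int_0^t\phi_n\,dW=\sum_j\beta_j(t)\one_{J_j}.
\]
Indeed, the block $(f\circ\Pi,\phi)$ with $\phi=\sqrt n\,x_j$ on $J_j$ has the same $V$. In case (d) we may also replace $F$ by $L_n^{p_F}$, by the Maurey--Pisier theorem.

Let $\Delta_L$ be the set of dyadic subintervals of $[0,1)$ of length greater than $2^{-L}$, and let $n\ge2^L$ be a power of $2$. For a dyadic interval $I$, denote its left endpoint by $t_I$ and its left and right halves by $I_-$ and $I_+$. Put
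\[
u_I(x)=\frac1{|I|}\int_Ix^2,\qquad \chi_I=|I|^{-1/2}(\one_{I_-}-\one_{I_+}).
\]
By the law of large numbers, for fixed $t$ and $I$,
\begin{equation}\label{eq:lln}
u_I(Z_n(t))\to|I\cap[0,t]|/|I|\quad\text{in probability as }n\to\infty .
\end{equation}
For a bounded measurable $w$ on $[0,1)$ and signs $\e_I$, let
\[
w_L(t)=\sum_{I\in\Delta_L,\ I\ni t}\e_I\,w\big((t-t_I)/|I|\big).
\]
This sum has $L$ terms. Averaging over the signs and using the inequalities of Khintchine and Cauchy--Schwarz, we can choose the $\e_I$ so that
\begin{equation}\label{eq:khin}
\|w_L\|_{L^1}\ge c\sqrt L\,\|w\|_{L^1}.
\end{equation}

In each case we shall find $w$, with $\|w\|_{L^1}>0$ and independent of $L$, such that $V\ge c\int_0^1|Y_n(t)|\,dt$, where $Y_n(t)\to w_L(t)$ in probability for every $t$. Dominated convergence, applied to $|Y_n|\wedge|w_L|$, then gives $\P(V\ge\frac c2\|w_L\|_{L^1})\to1$. By \eqref{eq:khin} it remains to take $L$ large and then $n$ large, provided the norm of $f$ is bounded independently of $L$, $n$ and the signs.

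{\em Step 3} -- The function in cases (b) and (c). For a smooth $\Gamma:\R^2\to\R$ let
\[
f(x)=\sum_{I\in\Delta_L}\e_I|I|\,\Gamma(u_{I_-}(x),u_{I_+}(x)).
\]
If $J$ is a half of some $I\in\Delta_L$ and $t\in J_j$, then
\[
Du_J(Z_n(t))\phi_n(t)=\frac{2\beta_j(t)}{|J|\sqrt n}\one_J(t),\qquad D^2u_J(\phi_n(t),\phi_n(t))=\frac2{|J|}\one_J(t).
\]
By the chain rule and \eqref{eq:lln}, $Y_n(t):=D^2f(Z_n(t))(\phi_n(t),\phi_n(t))$ converges to $w_L(t)$, where
\[
w(s)=4\partial_1\Gamma(2s,0)\ \ (s<\tfrac12),\qquad w(s)=4\partial_2\Gamma(1,2s-1)\ \ (s\ge\tfrac12).
\]
In case (c) take $\Gamma(a,b)=(a-b)^2$. Then $w\ne0$ and $f(x)=4\sum\e_I\lb x^2,\chi_I\rb^2$. By Bessel's inequality, $|f(x)|\le4\|x\|_4^4\le4\|x\|_q^4$.

{\em Step 4} -- The norm in case (b). Take $\Gamma$ supported in $\{|a-1|\le\frac14,\ |b|\le\frac14\}$ with $w\ne0$. Let $\mathcal A(x)$ be the set of $I\in\Delta_L$ for which $(u_{I_-}(x),u_{I_+}(x))$ lies in the support of $\Gamma$. The terms of $f$ with $I\notin\mathcal A(x)$ vanish near $x$.

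The function $\varphi(u)=1-e^{-u}$ is strictly concave, and $u_I=\frac12(u_{I_-}+u_{I_+})$. Hence
\[
|I|\varphi(u_I)-|I_-|\varphi(u_{I_-})-|I_+|\varphi(u_{I_+})\ge c|I|\,\one_{\{I\in\mathcal A(x)\}} .
\]
Summing over the $I\in\Delta_L$ contained in a dyadic interval $J$ gives $\sum_{I\in\mathcal A(x),\,I\subseteq J}|I|\le C|J|$. The dyadic Carleson embedding theorem, with exponent $q/2>1$, now yields
\begin{equation}\label{eq:carl}
\sum_{I\in\mathcal A(x)}|I|\,u_I(v)^{q/2}\le C\|v\|_q^q,\qquad v\in L^q(0,1).
\end{equation}

Regard $\Gamma(u_{I_-},u_{I_+})$ as a function on the Hilbert space $L^2(I,dt/|I|)$, whose norm is $u_I^{1/2}$. It has bounded support, and each of its derivatives is bounded independently of $I$. Write $q=m+\alpha$. By H\"older's inequality and \eqref{eq:carl}, for $0\le j\le m$,
\[
|D^jf(x)(v,\dots,v)|\le C\sum_{I\in\mathcal A(x)}|I|\,u_I(v)^{j/2}\le C\|v\|_q^j .
\]
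If $\alpha>0$, the same argument gives
\begin{align*}
|(D^mf(x)-D^mf(y))(v,\dots,v)|&\le C\sum_{I\in\mathcal A(x)\cup\mathcal A(y)}|I|\,u_I(x-y)^{\alpha/2}u_I(v)^{m/2}\\
&\le C\|x-y\|_q^\alpha\|v\|_q^m .
\end{align*}
By polarization, $\|f\|_{C_b^q}\le C$.

{\em Step 5} -- Case (d). Put $p=p_F$, so that $1<p\le q/3$. Let $Sx=\sum_{I\in\Delta_L}\e_I\lb x,\chi_I\rb\chi_I$ and $f(x)=x\cdot S(x^2)$. The Haar system is unconditional in $L^{q/2}$, so $\|f(x)\|_p\le\|f(x)\|_{q/3}\le C\|x\|_q^3$.

Put $\Theta(t,u)=(Df(Z_n(t))\phi_n(t))(u)$, which is constant in $u$ on each $J_j$. Bounding the $L^p$-norm from below by the $L^1$-norm, and then using Cauchy--Schwarz on the interval $J_j$ containing $u$, we get
\[
V\ge\sqrt{2/\pi}\int_0^1\Big(\int_0^1\Theta(t,u)^2\,dt\Big)^{1/2}du\ge\sqrt{2/\pi}\int_0^1n^{-1/2}|\Theta(t,t)|\,dt .
\]
For $t\in J_j$,
\[
Y_n(t):=n^{-1/2}\Theta(t,t)=S(Z_n(t)^2)(t)+2\beta_j(t)^2S(\one_{J_j})(t).
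\]
Here $|S(\one_{J_j})|\le2^L/n$. By \eqref{eq:lln}, $Y_n(t)\to S(\one_{[0,t]})(t)=w_L(t)$, with $w(s)=s$ for $s<\frac12$ and $w(s)=s-1$ for $s\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Replace a block from Lemma \ref{lem:block} by $(\lambda^{-1}f(\cdot/b),b\phi)$, with $b$ small and then $\lambda$ large. We obtain blocks for which both norms are arbitrarily small and $\P(V\ge1)\ge\frac18$. This applies in every closed subspace of finite codimension, since such a subspace has the same cotypes as $E$.

We construct such subspaces $E=E_1\supseteq E_2\supseteq\cdots$ and projections $R_k$ of $E$ onto $E_k$, starting from $R_1=\Id$. Given $R_k$, choose a block $(f_k,\phi_k)$ in $E_k$ with both norms at most $2^{-k}\|R_k\|^{-4}$ and $\P(V\ge1)\ge\frac18$. Let $X_k$ be the span of the values of $\phi_k$. Choose $E_{k+1}\subseteq E_k$ such that $E_{k+1}\cap X_k=\{0\}$ and the functionals defining $f_k$ vanish on $E_{k+1}$. Let $R_{k+1}$ be $R_k$ followed by a projection of $E_k$ onto $E_{k+1}$ which annihilates $X_k$.

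The series $f=\sum_kf_k\circ R_k$ converges in $\X(E)$. By construction, for $z\in X_1+\dots+X_{k-1}$ and $y\in X_k$,
\begin{equation}\label{eq:decouple}
f(z+y)-f(z)=f_k(y)-f_k(0).
\end{equation}
Split $[0,T)$ into consecutive intervals $I_k=[t_k,t_{k+1})$, and put
\[
\Phi(t)=|I_k|^{-1/2}\phi_k\big((t-t_k)/|I_k|\big),\qquad t\in I_k .
\]
Since $\sum_k\|\Phi\|_{I_k}\le1$, the function $\Phi$ is stochastically integrable.

By \eqref{eq:decouple} and Brownian scaling, the increments of $f(\zeta)$ and the process $Df(\zeta)\Phi$ on $I_k$ are rescaled copies of those of the $k$-th block. They depend only on the increments of $W$ on $I_k$. The corresponding variables $V_k$ are thus independent, and by the Borel--Cantelli lemma almost surely $V_k\ge1$ for infinitely many $k$.

Suppose, in cases (a)--(c), that $f(\zeta)$ is a semimartingale. By the finite-dimensional It\^o formula and the uniqueness of the canonical decomposition, its finite variation part has variation $\frac12V_k$ on $I_k$. This contradicts $\sum V_k=\infty$. In case (d), stochastic integrability would imply $V_k=\|Df(\zeta)\Phi\|_{I_k}\to0$ almost surely, again a contradiction.
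\end{proof}

\section{The abstract stochastic equation}

From now on $E$ is an \emph{arbitrary} Banach space. We consider \eqref{eq:see}, where $W=(W_1,\dots,W_N)$ is a standard Brownian motion and $u_0$ is strongly $\F_0$-measurable. The standing hypotheses are those of \cite[Section 3]{BNVW}.
\begin{enumerate}
\item[(H1)] Each $A(t)$ is closed and densely defined.
\item[(H2)] The $B_n$ generate commuting $C_0$-groups $G_n$.
\item[(H3)] $\D(A(t))\subseteq\D(B_n^2)$ for all $t$ and $n$.
\item[(H4)] Let $C(t)=A(t)-\frac12\sum_nB_n^2$ on $\D(A(t))$. For some real $\lambda$ in the resolvent sets of all $A(t)$ and $C(t)$, the maps $t\mapsto B_n^2R(\lambda,A(t))$ and $t\mapsto B_n^2R(\lambda,C(t))$ are strongly continuous.
\end{enumerate}
Let $U$ be a continuous path. By (H4), if one of $AU$ and $CU$ is integrable, $p$-integrable or continuous on an interval, then so are the other and all $B_n^2U$. In the integrable case $B_nU$ is square integrable, by the Landau inequality $\|B_nx\|^2\le c\|x\|(\|x\|+\|B_n^2x\|)$.

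A continuous adapted process $U$ with $U(0)=u_0$ is a \emph{strong solution on $(0,T]$} if the following holds for every $\e>0$. Almost surely $U(t)\in\D(A(t))$ for almost all $t$ and $AU\in L^1(\e,T;E)$, and for every $x^*\in E^*$, almost surely,
\begin{equation}\label{eq:strong}
\lb U(t)-U(\e),x^*\rb=\int_\e^t\lb AU,x^*\rb\,ds+\sum_n\int_\e^t\lb B_nU,x^*\rb\,dW_n,\qquad t\in[\e,T].
\end{equation}
If $\e=0$ is allowed, $U$ is a strong solution \emph{on $[0,T]$}. In a UMD space these notions coincide with those of \cite{BNVW}, by Proposition \ref{prop:int}.

Put $G(a)=\prod_nG_n(a_n)$ for $a\in\R^N$, and $C_W(t)=G(-W(t))C(t)G(W(t))$ with its natural domain. The pathwise problem is
\begin{equation}\label{eq:path}
V'(t)=C_W(t)V(t),\qquad V(0)=u_0 .
\end{equation}
Its strong solutions are defined in the same way, without noise terms. The next theorem removes the UMD assumption from \cite[Theorem 3.1]{BNVW}.

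\begin{theorem}\label{thm:equiv}
Assume {\rm(H1)--(H4)}. A continuous adapted process $V$ is a strong solution of \eqref{eq:path} on $(0,T]$, or on $[0,T]$, if and only if $U=G(W)V$ is a strong solution of \eqref{eq:see} on the same interval.
\end{theorem}

\begin{proof}
The integrability requirements correspond by (H4). Let $X$ be a continuous adapted process such that
\[
d\lb X,x^*\rb=\lb a,x^*\rb\,dt+\sum_n\lb b_n,x^*\rb\,dW_n
\]
on $[\e,T]$ for all $x^*$, where $a$ has paths in $L^1(\e,T;E)$ and the $b_n$ have paths in $L^2(\e,T;E)$. For a $C^\infty$ function $\phi:\R^N\to E^*$, evaluated at $W$, we claim that
\begin{equation}\label{eq:prod}
\begin{aligned}
d\lb X,\phi\rb={}&\Big(\lb a,\phi\rb+\sum_n\lb b_n,\partial_n\phi\rb+\tfrac12\lb X,\Delta\phi\rb\Big)dt\\
&+\sum_n\big(\lb b_n,\phi\rb+\lb X,\partial_n\phi\rb\big)\,dW_n .
\end{aligned}
\end{equation}
For finite sums $\phi=\sum\phi_i\otimes x_i^*$ this is the scalar product rule. A general $\phi$ is a limit of such sums in $C^2$ on compact sets, as one sees by cutting off and taking Fourier partial sums. All terms of \eqref{eq:prod} then converge in probability.

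Let $J=\int\varphi(a)G(a)\,da$ with $\varphi\in C_c^\infty(\R^N)$. The map $a\mapsto JG(a)$ is $C^\infty$ in operator norm, and $\partial_nJG(a)x=JG(a)B_nx$ for $x\in\D(B_n)$.

If $U$ is a strong solution, apply \eqref{eq:prod} to $X=U$ and $\phi(a)=(JG(-a))^*x^*$. The noise terms cancel, and
\[
d\lb JV,x^*\rb=\Big\lb JG(-W)\Big(A-\sum_nB_n^2+\tfrac12\sum_nB_n^2\Big)U,x^*\Big\rb\,dt=\lb JC_WV,x^*\rb\,dt .
\]
If $V$ is a strong solution, apply \eqref{eq:prod} to $X=V$ and $\phi(a)=(JG(a))^*x^*$. This gives
\[
d\lb JU,x^*\rb=\lb JAU,x^*\rb\,dt+\sum_n\lb JB_nU,x^*\rb\,dW_n .
\]
In both cases let $\varphi$ run through an approximate identity, so that $J\to\Id$ strongly.
\end{proof}

\section{The deterministic problem: a sharp commutator condition}

Fix $\mu\in\R$ and write
\[
\CC(t)=C(t)-\mu,\qquad S(t)=\CC(t)^{-1},\qquad P_\lambda(t)=\CC(t)R(\lambda,\CC(t))=(\lambda S(t)-\Id)^{-1}.
\]
The Acquistapace--Terreni conditions read as follows.
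\begin{enumerate}
\item[(AT1)] For some $\vartheta>\pi/2$, the closed sector $\Sigma=\{|\arg\lambda|\le\vartheta\}\cup\{0\}$ lies in all resolvent sets, and $\|R(\lambda,\CC(t))\|\le c/(1+|\lambda|)$ on $\Sigma$.
\item[(AT2)] For finitely many pairs $0\le\beta_i<\alpha_i\le2$ and all $\lambda\in\Sigma\setminus\{0\}$,
\[
\|P_\lambda(t)(S(t)-S(s))\|\le c\sum_i|t-s|^{\alpha_i}|\lambda|^{\beta_i-1}.
\]
\end{enumerate}
Condition (K) of \cite{BNVW} requires that $\CC(t)B_nS(t)=B_n+K_n(t)$ on $\D(B_n)$, with uniformly bounded operators $K_n(t)$. We replace it by the following.
\begin{enumerate}
\item[(K$_\delta$)] For all $t$, $n$ and $0<|s|\le1$,
\[
\big\|P_{s^{-2}}(t)\,[S(t),G_n(s)]\big\|\le c|s|^{2+\delta}.
\]
\end{enumerate}
Condition (K) implies (K$_1$). Indeed, it gives $\|G_n(s)-\CC G_n(s)S\|\le c|s|$ by \cite[Lemma 4.2]{BNVW}, and $P_\lambda[S,G_n(s)]=R(\lambda,\CC)(G_n(s)-\CC G_n(s)S)$.

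\begin{proposition}\label{prop:AT}
Assume {\rm(H2)}, {\rm(AT1)}, {\rm(AT2)} and {\rm(K$_\delta$)} with $\delta>0$. Let $h:[0,T]\to\R^N$ be $\alpha$-H\"older, where $\frac1{2+\delta}<\alpha\le\frac12$. Then the operators $\CC_h(t)=G(-h(t))\CC(t)G(h(t))$ satisfy {\rm(AT1)} and {\rm(AT2)}.
\end{proposition}

\begin{proof}
Condition (AT1) is preserved by uniformly bounded similarities. For $\nu>0$ and $\lambda\in\Sigma\setminus\{0\}$, the resolvent identity gives $P_\lambda=(\Id+(\nu-\lambda)R(\lambda,\CC))P_\nu$. Hence, for every bounded operator $X$,
\begin{equation}\label{eq:compare}
\|P_\lambda X\|\le c(1+\nu/|\lambda|)\|P_\nu X\|,
\end{equation}
and the same holds for $\CC_h$.

Let $\kappa=\min\{1,\alpha(2+\delta)-1,\min_i(\alpha_i-\beta_i)\}>0$. Fix $s\ne t$, and put $\tau=|t-s|$, $\nu=1/\tau$ and $a=h(t)-h(s)$. By \eqref{eq:compare}, condition (AT2) for $\CC_h$, with the pairs $(\kappa,0)$ and $(1+\kappa,1)$, follows from the single estimate
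\begin{equation}\label{eq:single}
\big\|\CC_h(t)R(\nu,\CC_h(t))\big(\CC_h(t)^{-1}-\CC_h(s)^{-1}\big)\big\|\le c\tau^{1+\kappa}.
\end{equation}
The left-hand side is bounded, so we may assume $\tau\le1$ and $|a|\le1$.

Write $P=P_\nu(t)$ and $S=S(t)$. By \eqref{eq:compare} and (K$_\delta$),
\[
\|P[S,G_n(a_n)]\|\le c\big(|a_n|^{2+\delta}+|a_n|^\delta\tau\big)\le c\tau^{1+\kappa}.
\]
Since $P=(\nu S-\Id)^{-1}$, we have
\[
PG_n(a_n)=\big(G_n(a_n)-\nu P[S,G_n(a_n)]\big)P .
\]
Therefore $\|PG_n(a_n)X\|\le c\|PX\|$ for all $X$. By the Leibniz rule for commutators, $\|P[S,G(a)]\|\le c\tau^{1+\kappa}$. Finally,
\begin{align*}
&G(h(t))\big(\CC_h(t)^{-1}-\CC_h(s)^{-1}\big)G(-h(t))\\
&\qquad=[S,G(a)]G(-a)+G(a)(S(t)-S(s))G(-a).
\end{align*}
Multiply by $P$ from the left. The first term is then $O(\tau^{1+\kappa})$. The second is at most $c\|P(S(t)-S(s))\|\le c\tau^{1+\kappa}$, by (AT2). This proves \eqref{eq:single}.
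\end{proof}

We can now state the improvement of \cite[Theorem 4.4]{BNVW}.

\begin{theorem}\label{thm:see}
Let $E$ be a Banach space and assume {\rm(H1)--(H4)}. Suppose that, for some $\mu\in\R$ and $\delta>0$, the operators $C(t)-\mu$ satisfy {\rm(AT1)}, {\rm(AT2)} and {\rm(K$_\delta$)}. Then:
\begin{enumerate}
\item Problem \eqref{eq:see} has exactly one strong solution $U$ on $(0,T]$ with $AU\in C((0,T];E)$ almost surely.
\item If $u_0\in(E,\D(A(0)))_{1-\sigma,\infty}$ almost surely, where $0<\sigma<1$, then $U$ is a strong solution on $[0,T]$ and $AU\in L^p(0,T;E)$ almost surely for $1\le p<1/\sigma$.
\item If $u_0\in\D(A(0))$ almost surely, then $U$ is a strong solution on $[0,T]$ and $AU\in C([0,T];E)$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
Brownian paths are $\alpha$-H\"older for every $\alpha<\frac12$. By Proposition \ref{prop:AT}, the densely defined operators $C_W(t)-\mu$ satisfy (AT1) and (AT2) almost surely. Also $\D(C_W(0))=\D(A(0))$.

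We use the results of \cite{Acq,AT87}, as stated for general Banach spaces in \cite[Theorem 4.1]{BNVW}. They give a unique $V\in C([0,T];E)\cap C^1((0,T];E)$ solving \eqref{eq:path} at every $t>0$. Moreover, $C_WV\in L^p(0,T;E)$ under the assumption of (2), and $C_WV\in C([0,T];E)$ under that of (3). The process $V$ is adapted by the Yosida approximation argument in the proof of \cite[Theorem 4.4]{BNVW}, which relies on (AT1) and (AT2) for $C_W$ and on no property of $E$.

By Theorem \ref{thm:equiv} and (H4), $U=G(W)V$ has the asserted properties. Conversely, any solution as in (1) is transformed into a solution of \eqref{eq:path} in the above class, which proves uniqueness.
\end{proof}

We close with three examples. The first shows that $\delta>0$ is necessary.

\begin{example}
On $E=\R\oplus\ell^2$ let
\[
A(x_0,(x_j))=(0,(-4^jx_j)),\qquad B(x_0,(x_j))=(0,x_0y),\qquad y=(2^{-j})_{j\ge1}.
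\]
Since $B^2=0$, we have $C=A$ and $G(s)=\Id+sB$. Hypotheses (H1)--(H4), (AT1) and (AT2) hold with $\mu=1$. Furthermore $[S,G(s)]=s(S+\Id)B$, and
\[
\|P_\nu(0,y)\|^2\le c\sum_j\min\{4^j/\nu,1\}^24^{-j}\le c/\nu .
\]
Thus (K$_0$) holds.

A strong solution with $u_0=(1,0)\in\D(A)$ would have the coordinates $U_j(t)=2^{-j}\int_0^te^{-4^j(t-s)}\,dW(s)$. For fixed $t>0$ the variables $4^jU_j(t)$ are centred and jointly Gaussian, with variances tending to $\frac12$. Hence $\sum_j(4^jU_j(t))^2=\infty$ almost surely, that is, $U(t)\notin\D(A)$. So there is no strong solution.
\end{example}

\begin{example}
Let $A$ be the Neumann Laplacian on $E=L^p(\mathcal O)$, where $\mathcal O$ is a smooth bounded domain and $1<p<\infty$. Let $B$ be multiplication by $b\in C^2(\overline{\mathcal O})$. In \cite[Example 4.8]{BNVW} the normal derivative of $b$ has to vanish, in order that (K) holds. Theorem \ref{thm:see} needs no such condition.

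Indeed, $[S,G(s)]=[S,G(s)-\Id]$ maps $E$ into $W^{2,p}(\mathcal O)$ with norm $O(|s|)$. For $\frac12<\theta<\frac12+\frac1{2p}$ this space embeds into $(E,\D(A))_{\theta,\infty}$ \cite[Section 4.3.3]{Tri}, from which $P_\nu$ maps into $E$ with norm $O(\nu^{-\theta})$. This gives (K$_\delta$) with $\delta=2\theta-1$.
\end{example}

\begin{example}
Consider the Zakai equation on $L^p(\R^d)$, $1<p<\infty$, in the setting of \cite[Example 5.3]{BNVW}. There $A(t)$ has order two and $B=\sum b_iD_i+c$ with $b_i,c\in C_b^2$. The coefficients of $A(t)$ are assumed bounded in $C_b^1(\R^d)$, in order to verify (K). For Theorem \ref{thm:see} it suffices that they are bounded in $C_b^\delta(\R^d)$ for some $\delta\in(0,1)$, the other assumptions being unchanged.

Indeed, $G(s)u=m_s\cdot(u\circ\varphi_s)$, where $m_s-1$ and $\varphi_s-{\rm id}$ are $O(|s|)$ in $C_b^2$. By the chain rule, $[G(s),A(t)]$ maps $W^{2,p}$ into $L^p$ with norm $O(|s|^\delta)$. As $B^2$ commutes with $G(s)$, the identity $P_\lambda[S,G(s)]=R(\lambda,\CC)[G(s),A(t)]S$ gives (K$_\delta$).
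\end{example}

\end{document}
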